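# A short proof of global existence for Poiseuille flow in the full Ericksen–Leslie model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Liu and Sofiani proved that one-dimensional Poiseuille flow of a nematic liquid crystal has global Hölder continuous weak solutions. We give a short, self-contained proof by vanishing viscosity. It uses no characteristic coordinates, parametrix or Schauder fixed point, and it removes their extra hypothesis on the data. The main point is that a bounded normalization of the oscillation defect satisfies a linear Gronwall inequality, even when the wave speed is not monotone.

## 1. Introduction

### The theorem

On $\Omega=\mathbb R\times(0,T)$ consider

$$u_t=\big(g(\theta)u_x+h(\theta)\theta_t\big)_x,\qquad \theta_{tt}+\gamma_1\theta_t=c(\theta)\big(c(\theta)\theta_x\big)_x-h(\theta)u_x. \tag{1}$$

Coefficients are always evaluated at $\theta$. Put

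$$k=\frac hg,\qquad b=\gamma_1-\frac{h^2}{g},\qquad J=u_x+k\theta_t,\qquad \mathcal E(t)=\int_{\mathbb R}(\theta_t^2+c^2\theta_x^2+u^2)\,dx .$$

We write $L^2H^1$ for $L^2(0,T;H^1(\mathbb R))$, $CL^2$ for $C([0,T];L^2(\mathbb R))$, and so on. Our only assumption on the coefficients is:

**(H)** The functions $c,g,h\in C^2(\mathbb R)$ are bounded together with their first two derivatives, $c,g\ge c_0>0$, and $b\ge0$.

**Theorem.** *Assume (H). Let $u_0,\theta_0\in H^1(\mathbb R)$, $\theta_1\in L^2(\mathbb R)$ and $0<T<\infty$. There is a pair $(u,\theta)$ with the following properties.*

*(i) $u,\theta\in L^\infty H^1$, $\theta_t\in L^\infty L^2$, $u_t\in L^2(\Omega)$ and $J\in L^2H^1$. Moreover $u$ is bounded and continuous on $\overline\Omega$, and $\theta\in C^{1/2}(\overline\Omega)$.*

*(ii) For every $\phi\in H^1_0(\Omega)$,*

$$\iint u\phi_t-(gu_x+h\theta_t)\phi_x=0, \tag{2}$$

$$\iint \theta_t\phi_t-\gamma_1\theta_t\phi=\iint c\theta_x(c\phi)_x+hu_x\phi. \tag{3}$$

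*(iii) $u(x,0)=u_0(x)$ and $\theta(x,0)=\theta_0(x)$ for all $x$. The map $t\mapsto\theta_t(t)$ is weakly continuous in $L^2$, and $\theta_t(t)\to\theta_1$ strongly in $L^2$ as $t\downarrow0$.*

*(iv) For every $t\in[0,T]$,*

$$\mathcal E(t)+2\int_0^t\!\!\int_{\mathbb R}(gJ^2+b\theta_t^2)\le\mathcal E(0). \tag{4}$$

### Relation to the theorem of Chen, Liu and Sofiani

The physical coefficients are $c^2=K_1\cos^2\theta+K_3\sin^2\theta$ with $K_1,K_3>0$, $h=\frac12(\gamma_1+\gamma_2\cos2\theta)$, and

$$g=\alpha_1\sin^2\theta\cos^2\theta+\tfrac{\alpha_5-\alpha_2}2\sin^2\theta+\tfrac{\alpha_3+\alpha_6}2\cos^2\theta+\tfrac{\alpha_4}2 .$$

Here $\gamma_1=\alpha_3-\alpha_2>0$ and $\gamma_2=\alpha_6-\alpha_5=\alpha_2+\alpha_3$. With $\Lambda=2\alpha_4+\alpha_5+\alpha_6$, the Leslie inequalities assumed in [CLS] give $\alpha_1+\Lambda>0$ and $\gamma_1\Lambda>\gamma_2^2$. Since

$$4(g-h^2/\gamma_1)=(\alpha_1+\Lambda)\sin^22\theta+(\Lambda-\gamma_2^2/\gamma_1)\cos^22\theta,$$

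both $g$ and $b$ have positive lower bounds, and (H) holds.

Parts (i)–(iii) contain all the existence and regularity assertions of [CLS, Theorem 1]. That theorem also assumes $J(\cdot,0)\in H^1\cap L^1$, which we do not need. It gives $u\in L^\infty H^1_{\rm loc}\cap L^2H^1\cap L^\infty$, and $\theta_1$ is attained there in $L^s_{\rm loc}$ for $s<2$ (see [CLS, Proposition 3.3]).

The energy inequality needs one correction. It is printed in [CLS] as

$$\mathcal E(t)\le \mathcal E(0)-\int_0^t\!\!\int_{\mathbb R}(J^2+\theta_t^2). \tag{4'}$$

Inequality (4), which is an equality for smooth solutions, implies (4′) whenever $g,b\ge\frac12$. For all admissible Leslie coefficients it gives (4′) with the positive factor $2\min(\inf g,\inf b)$ in front of the integral.

Without such a factor, (4′) is false in general. Take $K_1=K_3=1$, $\alpha_1=\alpha_5=\alpha_6=0$ and $\alpha_3=\alpha_4=-\alpha_2=\frac14$. Then $c=1$ and $g=h=b=\frac14$, so (1) is linear with constant coefficients. Mollifying in $x$ shows that every weak solution with bounded energy and $u_x\in L^2(\Omega)$ satisfies $\mathcal E(t)=\mathcal E(0)-\frac12\int_0^t\!\int(J^2+\theta_t^2)$. Then (4′) forces $\theta_t\equiv0$, which is impossible if $\theta_1\ne0$.

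### Previous proofs

Chen, Huang and Liu [CHL] treated the case $g=h=1$, $\gamma_1=2$, and discovered that $J$ is more regular than its two summands. Chen, Hu and Zhang [CHZ] extended that case to bounded intervals.

The only proof I know for general coefficients is that of [CLS]. It has four stages.

1. For given $J$, solve the wave equation in the characteristic coordinates of Bressan and Zheng [BZ] by a Schauder fixed point, and transform back.
2. Solve two auxiliary parabolic equations by a parametrix, using Hölder estimates from the companion paper [So].
3. Find $J$ by a second Schauder fixed point.
4. Show that this fixed point equals $u_x+k\theta_t$.

Several steps are referred to [CHL].

For the uncoupled equation $\theta_{tt}=c(c\theta_x)_x$ there is also the weak compactness method of Zhang and Zheng [ZZ1, ZZ2]. It assumes $c'\ge0$, as does the recent work [GV]. This excludes the physical wave speed unless $K_1=K_3$.

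### What is new

The proof below replaces all four stages by a single limit. It rests on two observations.

* The regularity of $J$ that the theorem needs follows from the basic $L^2$ estimate for a linear parabolic equation (Lemma 2).
* Let $R=\theta_t+c\theta_x$, and let $p$ be the density of the weak limit of the squares of its approximations. The usual defect $p-R^2$ grows at a rate proportional to $c'R$, which calls for a one-sided bound. For the normalized defect
$$F=\frac{p-R^2}{1+p}$$
this unbounded rate cancels exactly (identity (17)).

To my knowledge the second observation is new even for the uncoupled equation, which is the case $h=\gamma_1=0$. There it gives subsequential convergence of viscous approximations to a weak solution with no sign condition on $c'$.

The other devices are known, and we prove the versions we use. The viscosity, the weighted higher integrability and the strategy of propagating a defect come from Zhang and Zheng; see [ZZ1, ZZ2] and the account in [Pa]. The interaction estimate is of Glimm type, as in [BZ]. Lemma 4 is an elementary instance of the Murat–Tartar div–curl argument. Lemma 5 is a variant of the DiPerna–Lions commutator lemma [DL].

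### Standard tools

We write $\|\cdot\|$ for the norm of $L^2(\mathbb R)$, and often use $\|y\|_\infty^2\le\|y\|\|y_x\|$. Besides the Arzelà–Ascoli, Aubin–Lions and Hardy–Littlewood maximal theorems, we use three textbook facts [LM, St].

**(A)** Let $a(t;\cdot,\cdot)$ be uniformly bounded bilinear forms on $H^1$, measurable in $t$, with $a(t;y,y)\ge\alpha\|y\|_{H^1}^2-C\|y\|^2$ for some $\alpha>0$. Given $\Xi\in L^2H^{-1}$ and $y(0)\in L^2$, the equation $y_t+a(t;y,\cdot)=\Xi$ has a unique solution in
$$\mathcal W=L^2H^1\cap H^1H^{-1}\subset CL^2 .$$
Its norm is bounded by a constant times $\|y(0)\|+\|\Xi\|_{L^2H^{-1}}$, where the constant depends only on $T$ and the bounds on $a$. In $\mathcal W$ one has $\frac d{dt}\|y\|^2=2\langle y_t,y\rangle$.

**(B)** The heat equation with datum in $H^1$ and source in $L^2(\Omega)$ has its solution in $CH^1\cap L^2H^2\cap H^1L^2$, with the corresponding estimate.

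**(C)** Let $0\le\sigma\le C/(1+x^2)$, $\int\sigma=1$ and $\sigma_\delta=\delta^{-1}\sigma(\cdot/\delta)$. If $\mu$ is a finite measure or an $L^2$ function, then $\sigma_\delta*\mu$ converges a.e. to the density $\mu^a$ of the absolutely continuous part of $\mu$.

## 2. The viscous system

Let $\psi=\int_0^\theta c(s)\,ds$, a bi-Lipschitz change of unknown, and let $w=\psi_x=c\theta_x$. For $0<\varepsilon\le1$ we solve

$$\psi_t=cv+\varepsilon\psi_{xx},\qquad v_t=c\psi_{xx}+f+\varepsilon v_{xx},\qquad u_t=(gJ)_x, \tag{5}$$

where now

$$J=u_x+kv,\qquad f=-\gamma_1v-hu_x=-bv-hJ .$$

The data for $(u,\theta,v)$ are $(u_0,\theta_0^\varepsilon,\theta_1^\varepsilon)$, where $\theta_0^\varepsilon,\theta_1^\varepsilon\in C_c^\infty$ converge to $\theta_0$ in $H^1$ and to $\theta_1$ in $L^2$. We omit the index $\varepsilon$ until Section 4.

**Lemma 1.** *System (5) has a solution on $[0,T]$ with $u\in\mathcal W$ and $\psi,v,w\in CH^1\cap L^2H^2\cap H^1L^2$. It satisfies*

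$$\frac d{dt}\int(v^2+w^2+u^2)+2\int\big(gJ^2+bv^2+\varepsilon v_x^2+\varepsilon w_x^2\big)=0. \tag{6}$$

*Proof.* Let $N$ bound the data $(\psi,v,u)$ in $H^1\times L^2\times L^2$. For $\tau\le1$, take $(\psi,v)$ in the ball of radius $M$ of $Y=C([0,\tau];H^1\times L^2)$. With the coefficients evaluated at this $\psi$, solve in turn the linear equations

$$\hat\psi_t-\varepsilon\hat\psi_{xx}=cv,\qquad u_t-(gu_x)_x=(hv)_x,\qquad \hat v_t-\varepsilon\hat v_{xx}=c\hat\psi_{xx}-\gamma_1v-hu_x .$$

By (A) and (B),

$$\|(\hat\psi,\hat v)\|_Y+\|\hat\psi_{xx}\|_{L^2L^2}+\|u_x\|_{L^2L^2}\le C_\varepsilon(N+\sqrt\tau M).$$

So the ball is preserved if $M=C_\varepsilon(N+1)$ and $\sqrt\tau M\le1$.

For two inputs at distance $d$, the coefficients differ uniformly by $O(d)$. With constants depending on $\varepsilon$ and $N$, the functions $\hat\psi$ then differ by $O(\sqrt\tau d)$ in $CH^1\cap L^2H^2$, and the functions $u_x$ by $O(d)$ in $L^2L^2$. The sources for $\hat v$ thus differ by $O(d)$ in $L^2L^2$, so the functions $\hat v$ differ by $O(\sqrt\tau d)$ in $CL^2$. Hence the map is a contraction for some $\tau=\tau(\varepsilon,N)>0$.

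At the fixed point $v,w,u\in\mathcal W$, and $w_t=(cv)_x+\varepsilon w_{xx}$. Test the equations for $v,w,u$ with $v,w,u$. Since $fv-gJu_x=-bv^2-gJ^2$, we obtain (6). Together with $\frac d{dt}\|\psi\|\le C\|v\|$, this bounds $N$ on $[0,T]$, so the solution continues to time $T$. Finally, apply (B) first to $v$ and then to $w$. ∎

From now on, constants and bounds are independent of $\varepsilon$. By (6), $v,w,u$ are bounded in $L^\infty L^2$, and $J,f,\sqrt\varepsilon\,v_x,\sqrt\varepsilon\,w_x$ are bounded in $L^2(\Omega)$.

**Lemma 2.** *The functions $\theta,u$ are bounded in $L^\infty H^1\cap H^1L^2$, $v_t$ is bounded in $L^2H^{-1}$, $J$ is bounded in $\mathcal W$, and $f$ is bounded in $L^\infty L^2$.*

*Proof.* The bound on $\theta$ follows from $\theta_x=w/c$ and $\theta_t=v+\varepsilon w_x/c$. Multiplication by $c$, $g$ or $k$ is therefore uniformly bounded on $H^1$, and so on $H^{-1}$. Hence $v_t=cw_x+f+\varepsilon v_{xx}$ is bounded in $L^2H^{-1}$. So is

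$$(kv)_t=kv_t+k'\theta_tv,$$

because $L^1(\mathbb R)\subset H^{-1}(\mathbb R)$.

Since $\|g_xy\|\le C\|y\|^{1/2}\|y_x\|^{1/2}$, the form $a(t;y,z)=\int(gy)_xz_x$ satisfies (A) uniformly in $\varepsilon$. Thus

$$j_t=(gj)_{xx}+(kv)_t,\qquad j(0)=u_0'+k(\theta_0^\varepsilon)\theta_1^\varepsilon$$

has a solution bounded in $\mathcal W$.

Put $\tilde u=u_0+\int_0^t(gj)_x\,ds$. Integrating the equation for $j$ in time gives $\tilde u_x=j-kv$. So $\tilde u$ is bounded in $L^\infty H^1\cap H^1L^2$ and solves $\tilde u_t=(g\tilde u_x+hv)_x$. Uniqueness in (A) gives $\tilde u=u$, and hence $j=J$. The bound on $f=-bv-hJ$ follows. ∎

## 3. Two space-time estimates

Put $R=v+w$, $S=v-w$, $\kappa=c'/(4c)$ and $D=\partial_t-c\,\partial_x$. Then

$$DR=\kappa(R^2-S^2)+f+\varepsilon R_{xx},\qquad D\theta=S+\varepsilon w_x/c,\qquad c_x=2\kappa(R-S).$$

The reflection $(x,u)\mapsto(-x,-u)$ preserves (5) and exchanges $R$ and $S$. Every statement about $R$ therefore has a mirror statement about $S$.

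For a smooth function $\beta=\beta(R)$, the chain rule gives

$$\beta_t-(c\beta)_x=\Sigma_\beta+\varepsilon\beta_{xx}-\varepsilon\beta''R_x^2, \tag{7}$$

$$\Sigma_\beta=\kappa(R^2\beta'-2R\beta)+\kappa(2S\beta-S^2\beta')+f\beta'.$$

In particular,

$$\Sigma_R=-\kappa(R-S)^2+f,\qquad \Sigma_{R^2}=2\kappa(R^2S-RS^2)+2fR .$$

Multiplying (7) by a weight $\phi$ gives

$$\frac d{dt}\int\phi\beta=\int(\beta\,D\phi+\phi\,\Sigma_\beta)-\varepsilon\int(\phi_x\beta'R_x+\phi\beta''R_x^2). \tag{8}$$

We use (8) three times. Each use is justified by Lemma 1, which shows that $R,S\in L^\infty(\Omega)\cap H^1(\Omega)\cap L^2H^2$ for fixed $\varepsilon$.

**Lemma 3.** $\displaystyle\iint R^2S^2+\kappa^2|R|^{5/2}+\kappa^2|S|^{5/2}\le C.$

*Proof.* Take $\beta=R^2$ and $\phi=\int_{-\infty}^xS^2\,dy$, so that $0\le\phi\le C$. The source $\Sigma_{R^2}$ and its mirror image have $L^1(\mathbb R)$ norm at most $C(1+\|RS\|)$. Integrating the mirror image of (7) over $(-\infty,x)$ gives

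$$D\phi\le-2cS^2+2\varepsilon SS_x+C(1+\|RS\|).$$

So (8) yields

$$\frac d{dt}\int\phi R^2+2c_0\|RS\|^2\le C(1+\|RS\|)+2\varepsilon\int(R^2SS_x-S^2RR_x).$$

Since $\|R\|_\infty^2\le C\|R_x\|$ and $\|S\|_\infty^2\le C\|S_x\|$, the last term is at most $C\varepsilon\|R_x\|\|S_x\|$. Its time integral is bounded by (6). Hence $\iint R^2S^2\le C$.

Next take $\phi=\kappa(\theta)$, and a smooth $\beta$ that vanishes near $0$ and equals $r|r|^{1/2}$ for $|r|\ge1$. Then

$$|\beta|\le Cr^2,\qquad|\beta'|\le C|r|,\qquad|\beta''|\le C,\qquad 2r\beta-r^2\beta'\ge\tfrac12|r|^{5/2}-Cr^2 .$$

Since $D\phi=\kappa'(S+\varepsilon w_x/c)$ and $|\phi_x|\le C|w|$, (8) gives

$$\frac d{dt}\int\kappa\beta+\frac12\int\kappa^2|R|^{5/2}\le C(1+\|RS\|)+C\varepsilon\int\big(R^2|w_x|+|wRR_x|+R_x^2\big).$$

The last term is at most $C\varepsilon(1+\|R_x\|^2+\|S_x\|^2)$. Integrate in time, and use the reflection for $S$. ∎

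## 4. The limit $\varepsilon\to0$

We now restore the index $\varepsilon$. Symbols without it denote limits. By Lemma 2 and the Arzelà–Ascoli and Aubin–Lions theorems, along a subsequence:

* $u^\varepsilon\to u$ and $\theta^\varepsilon\to\theta$ locally uniformly on $\overline\Omega$;
* $J^\varepsilon\to J$ weakly in $L^2H^1$ and strongly in $L^2_{\rm loc}(\overline\Omega)$;
* $(u^\varepsilon,v^\varepsilon,w^\varepsilon)(t)\rightharpoonup(u,v,w)(t)$ in $L^2$ for every $t$, and the limit is weakly continuous in $t$.

The limits satisfy $v=\theta_t$, $w=c\theta_x$ and $J=u_x+k\theta_t$. We again put $R=v+w$, $S=v-w$ and $f=-bv-hJ$.

This already proves everything except (3). The bounds in (i) are inherited, and $\theta\in C^{1/2}(\overline\Omega)$ follows from $\theta\in L^\infty H^1$ and

$$\|\theta(t)-\theta(s)\|_\infty^2\le C\|\theta(t)-\theta(s)\|\le C|t-s| .$$

Equation (2) and the initial values pass to the limit. Inequality (4) follows from (6) by weak lower semicontinuity. Weak continuity and $\mathcal E(t)\le\mathcal E(0)$ make $(u,v,w)$ strongly continuous in $L^2$ at $t=0$, which gives (iii).

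To prove (3) we must identify the quadratic terms. Along a further subsequence, $(R^\varepsilon)^2\to P$ and $(S^\varepsilon)^2\to Q$ weakly-$*$ in the dual of $L^1(0,T;C_0(\mathbb R))$. Here $P(t)$ and $Q(t)$ are nonnegative measures of uniformly bounded mass. Let $p$ and $q$ be the densities of their absolutely continuous parts. By convexity $P\ge R^2\,dx$ and $Q\ge S^2\,dx$, so $p\ge R^2$ and $q\ge S^2$.

**Lemma 4.** *We have $R^\varepsilon S^\varepsilon\rightharpoonup RS$ in $L^2(\Omega)$. Along a subsequence,*

$$\kappa^\varepsilon(R^\varepsilon)^2\rightharpoonup\kappa p,\qquad \kappa^\varepsilon(R^\varepsilon)^2S^\varepsilon\rightharpoonup\kappa pS\qquad\text{in }L^{10/9}(\Omega),$$

*and $\kappa pS\in L^1(\Omega)$. The mirror statements also hold.*

*Proof.* Let $\beta(0)=0$, with $\beta'$ and $\beta''$ bounded. Use (8) with $\phi=\varphi\,(\theta^\varepsilon-\theta)$, where $\varphi\in C_c^\infty(\Omega)$. Then $\phi\to0$ uniformly and $\phi_x$ is bounded in $L^2$. Also $\Sigma_\beta$ and $\varepsilon(R_x^\varepsilon)^2$ are bounded in $L^1_{\rm loc}$, and $\varepsilon R^\varepsilon_x\to0$ in $L^2$. Hence $\iint\beta(R^\varepsilon)D^\varepsilon\phi\to0$. Since $D^\varepsilon\phi-\varphi(S^\varepsilon-S)\to0$ in $L^2$, we get

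$$\beta(R^\varepsilon)(S^\varepsilon-S)\to0\quad\text{in }\mathcal D'(\Omega). \tag{9}$$

The choice $\beta(r)=r$, with Lemma 3, gives the first claim.

By Lemma 3, $\kappa^\varepsilon R^\varepsilon$ is bounded in $L^{5/2}$, while $R^\varepsilon$ and $R^\varepsilon S^\varepsilon$ are bounded in $L^2$. So $\kappa^\varepsilon(R^\varepsilon)^2$ and $\kappa^\varepsilon(R^\varepsilon)^2S^\varepsilon$ are bounded in $L^{10/9}\cap L^1$. Let $A,B\in L^{10/9}\cap L^1$ be weak limits. Since $\kappa^\varepsilon\to\kappa$ locally uniformly, $A\,dx=\kappa P$ for a.e. $t$. Hence $A=\kappa p$.

Now take $\beta_n(r)=r^2/(1+r^2/n^2)$, which satisfies $0\le r^2-\beta_n(r)\le n^{-1/4}|r|^{9/4}$. By Cauchy–Schwarz and Lemma 3,

$$\iint|\kappa^\varepsilon|\big((R^\varepsilon)^2-\beta_n(R^\varepsilon)\big)(1+|S^\varepsilon|)\le n^{-1/4}\iint|\kappa^\varepsilon||R^\varepsilon|^{5/4}\big(|R^\varepsilon|+|R^\varepsilon S^\varepsilon|\big)\le Cn^{-1/4}.$$

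Along a diagonal subsequence, $\beta_n(R^\varepsilon)$ has a weak-$*$ limit $p_n$ in $L^\infty$ for each $n$. By (9), $\kappa^\varepsilon\beta_n(R^\varepsilon)S^\varepsilon\rightharpoonup\kappa p_nS$ in $L^2$. Lower semicontinuity of the $L^1$ norm gives

$$\|A-\kappa p_n\|_{L^1(\Omega)}+\|B-\kappa p_nS\|_{L^1(\Omega)}\le Cn^{-1/4}.$$

Letting $n\to\infty$ along an a.e. convergent subsequence gives $B=AS$. ∎

We pass to the limit in (7) with $\beta(r)=r$ and $\beta(r)=r^2$. In the second case we drop the term $-2\varepsilon(R_x^\varepsilon)^2\le0$ and use

$$2f^\varepsilon R^\varepsilon=-b^\varepsilon\big((R^\varepsilon)^2+R^\varepsilon S^\varepsilon\big)-2h^\varepsilon J^\varepsilon R^\varepsilon\ \longrightarrow\ 2fR-b(P-R^2)\le2fR .$$

The result, with one mirror statement, is

$$R_t-(cR)_x=a_1:=-\kappa(p+q-2RS)+f, \tag{10}$$

$$P_t-(cP)_x\le a_2:=2\kappa(pS-qR)+2fR, \tag{11}$$

$$Q_t+(cQ)_x\le a_3:=2\kappa(qR-pS)+2fS. \tag{12}$$

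Here $a_1\in L^1(\Omega)+L^2(\Omega)$ and $a_2,a_3\in L^1(\Omega)$. The initial data converge strongly. So these relations hold against nonnegative test functions in $C_c^\infty(\mathbb R\times[0,T))$, with initial values $R_0$, $R_0^2$ and $S_0^2$, where $R_0=R(0)$ and $S_0=S(0)$.

## 5. The defect vanishes

We mollify in $x$ with the Poisson kernel $\rho(x)=1/(\pi(1+x^2))$ and write $\mu_\delta=\rho_\delta*\mu$. At a fixed time, define

$$\mathcal C_\delta\mu=\partial_x(c\mu)_\delta-c\,\partial_x\mu_\delta,\qquad c^*(x)=\sup_{y\ne x}\frac{|c(y)-c(x)|}{|y-x|},$$

where $c(x)$ stands for $c(\theta(x,t))$. The maximal theorem gives $\|c^*\|\le C\|c_x\|\le C$.

**Lemma 5.** *If $\mu$ is a finite measure or an $L^2$ function, then $|\mathcal C_\delta\mu|\le2c^*|\mu|_\delta$, and $\mathcal C_\delta\mu\to c_x\mu^a$ a.e. as $\delta\to0$.*

*Proof.* The kernel $\sigma(x)=-x\rho'(x)$ satisfies $0\le\sigma\le2\rho$ and $\int\sigma=1$. We have

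$$\mathcal C_\delta\mu(x)=\int\sigma_\delta(x-y)\,d(y)\,\mu(dy),\qquad d(y)=\frac{c(y)-c(x)}{y-x}.$$

This gives the bound.

At a.e. $x$, the function $c$ is differentiable and $c^*(x)<\infty$. By (C) we may also assume that $\sigma_\delta*\mu(x)\to\mu^a(x)$ and that $|\mu|_\delta(x)$ stays bounded. At such a point, replacing $d(y)$ by $c_x(x)$ changes the integral by at most

$$2|\mu|_\delta(x)\sup_{0<|y-x|<\eta}|d(y)-c_x(x)|+C_{x,\eta}\,\delta .$$

Let $\delta\to0$ and then $\eta\to0$. ∎

**Lemma 6.** *$p=R^2$ and $q=S^2$ a.e. in $\Omega$.*

*Proof.* On the convex set $\{(r,p):p\ge r^2\}$ let $F(r,p)=(p-r^2)/(1+p)$. There

$$0\le F\le1,\qquad F_r=\frac{-2r}{1+p},\qquad |F_r|\le1,\qquad 0<F_p=\frac{1-F}{1+p}\le\frac1{1+p}. \tag{13}$$

*Step 1: mollification.* Put $H_\delta=\int_{-\infty}^xQ_\delta\,dy$ and $m(t)=\|a_3(t)\|_{L^1}$. Then $0\le H_\delta\le C$ and $m\in L^1(0,T)$.

Fix $x$. Test (10) and (11) with $y\mapsto\rho_\delta(x-y)$. Test (12) with the decreasing function $y\mapsto\int_{-\infty}^{x-y}\rho_\delta$, which gives $\partial_tH_\delta\le m$. These tests are allowed by a cutoff at infinity, since $P$ and $Q$ have bounded mass. As $\partial_xH_\delta=Q_\delta\ge q_\delta$, we obtain

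$$DR_\delta=\mathcal C_\delta R+(a_1)_\delta,\qquad DP_\delta\le\mathcal C_\delta P+(a_2)_\delta,\qquad DH_\delta\le m-c_0q_\delta \tag{14}$$

as distributions in $t$, with the corresponding initial values.

Jensen's inequality gives $R_\delta^2\le(|R|_\delta)^2\le P_\delta$. For a constant $\lambda>0$ to be chosen, set

$$G_\delta=F(R_\delta,P_\delta)\,e^{\lambda H_\delta}.$$

This expression is nondecreasing in $P_\delta$ and in $H_\delta$, so the chain rule preserves the inequalities in (14). To justify it, extend the three functions to $t<0$ by their initial values, mollify in $t$, apply the classical chain rule, and remove the time mollification. Mollifying preserves the convex constraint $P_\delta\ge R_\delta^2$.

Multiply the resulting inequality by $\rho(x)$ and integrate. For a.e. $t$,

$$\begin{aligned}\int\rho\,G_\delta(t)\le{}&\int\rho\,G_\delta(0)+\int_0^t\!\!\int G_\delta\big[\lambda\rho\,(m-c_0q_\delta)-(c\rho)_x\big]\\&+\int_0^t\!\!\int\rho\,e^{\lambda H_\delta}\Big[F_r\big(\mathcal C_\delta R+(a_1)_\delta\big)+F_p\big(\mathcal C_\delta P+(a_2)_\delta\big)\Big],\end{aligned} \tag{15}$$

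where $F_r$ and $F_p$ are evaluated at $(R_\delta,P_\delta)$.

*Step 2: the limit $\delta\to0$.* Almost everywhere, $R_\delta\to R$, $P_\delta\to p$ and $H_\delta\to H$, where $H(x,t)$ is the mass of $Q(t)$ on $(-\infty,x)$. Hence $G_\delta\to G:=F(R,p)e^{\lambda H}$ boundedly a.e. Likewise $G_\delta(0)\to0$, because $F(R_0,R_0^2)=0$.

The functions $(a_1)_\delta$, $(a_2)_\delta$ and $q_\delta$ converge in $L^1(\rho\,dx\,dt)$, and their coefficients converge boundedly a.e. By Lemma 5 and (13),

$$|F_r\,\mathcal C_\delta R|+|F_p\,\mathcal C_\delta P|\le\frac{4c^*P_\delta+2c^*P_\delta}{1+P_\delta}\le6c^*,$$

so dominated convergence applies to the commutator terms. Using $|\rho'|\le\rho$, we find from (15) that

$$\int\rho\,G(t)\le\int_0^t\!\!\int\rho\,\Big(e^{\lambda H}I+G\big[c+\lambda m-\lambda c_0q\big]\Big), \tag{16}$$

where

$$I=F_r\,(c_xR+a_1)+F_p\,(c_xp+a_2)-c_xF$$

and $F,F_r,F_p$ are now evaluated at $(R,p)$.

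*Step 3: the cancellation.* Put $Z=\kappa(p-q)+f$. Since $c_x=2\kappa(R-S)$,

$$c_xR+a_1=Z-2\kappa(p-R^2),\qquad c_xp+a_2=2RZ .$$

By (13),

$$I=F\Big[4\kappa R-\frac{2RZ}{1+p}-2\kappa(R-S)\Big]=F\Big[2\kappa S+\frac{2R}{1+p}\big(\kappa(1+q)-f\big)\Big]. \tag{17}$$

We have $R^2\le p$, $S^2\le q$ and $|f|\le C(|R|+|S|+|J|)$. Therefore

$$I\le C_1F\,\big(1+q+\|J(t)\|_\infty\big),$$

with $C_1$ independent of $\lambda$. Choose $\lambda=C_1/c_0$. The terms containing $q$ in (16) cancel, and

$$\int\rho\,G(t)\le C\int_0^t\big(1+m(s)+\|J(s)\|_\infty\big)\Big(\int\rho\,G(s)\Big)ds .$$

The coefficient is integrable in time because $J\in L^2H^1$. Gronwall's lemma gives $G=0$, that is, $p=R^2$. By reflection, $q=S^2$. ∎

## 6. End of the proof

By Lemma 6, equation (10) and its mirror image read

$$R_t-(cR)_x=S_t+(cS)_x=-\kappa(R-S)^2+f .$$

Averaging the two equations gives

$$\theta_{tt}-(c^2\theta_x)_x=-cc'\theta_x^2-\gamma_1\theta_t-hu_x .$$

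This is (3) for $\phi\in C_c^\infty(\Omega)$. Since $\theta_x^2\in L^\infty L^1$ and $H^1(\Omega)\subset L^2L^\infty$, every term of (2) and (3) is continuous in $\phi\in H_0^1(\Omega)$. Both identities therefore extend to $H_0^1(\Omega)$ by density. The theorem is proved. ∎
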